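\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\tx}{\tilde x}
\newcommand{\tL}{\widetilde L}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\Bqla}{\mathcal B_{q,\lambda}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\begin{center}
{\Large\bf Existence and Uniqueness of the Vertex Operators\\[1mm]
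of the Elliptic Quantum Group $U_{q,p}(\slth)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Konno showed that the vertex operators of the $H$-Hopf algebroid $U_{q,p}(\slth)$ must satisfy two linear equations involving its $L$ operator. We solve these equations for every level and every spin. Over formal power series in $p$, with no analyticity assumption, the solutions are in explicit bijection with the intertwiners of $U_q(\slth)$. Between integrable highest weight modules they exist exactly when the fusion rule holds, and are then unique up to a periodic scalar. Suitably normalized, they converge for small $|p|$. We also prove that the $L$ operator on such a module is unique up to gauge. This identifies it with the $L$ operator of the quasi-Hopf algebra $\Bqla(\slth)$, as Jimbo, Konno, Odake and Shiraishi expected.
\end{abstract}

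\section{The Elliptic Algebra and Its $L$ Operator}

This section recalls the algebra $U_{q,p}(\slth)$ of \cite{K98,JKOS2,K08} in a form free of fractional powers. As in \cite[\S3.1]{JKOS2} and \cite{K18}, the nome $p$ is an indeterminate. Our main results are Theorem \ref{main}, on vertex operators, and Theorem \ref{rigid}, on $L$ operators.

\subsection{Modules and Operators}

Fix $q\in\C$ with $0<|q|<1$, a value of $\log q$, and a level $k\in\C$. Put $\eta=q-q^{-1}$ and $[j]=(q^j-q^{-j})/\eta$. Let $U$ be $U_q(\slth)$ at level $k$, without the grading element. It is generated by $h$, $a_j$ $(j\ne0)$ and the modes of $x^\pm(z)=\sum_j x^\pm_jz^{-j}$, with relations
\begin{gather*}
[h,a_j]=0,\quad [h,x^\pm(z)]=\pm2x^\pm(z),\quad
[a_i,a_j]=\frac{[2i][ki]}{i}q^{-k|i|}\delta_{i+j,0},\\
[a_j,x^+(z)]=\frac{[2j]}{j}q^{-k|j|}z^jx^+(z),\qquad
[a_j,x^-(z)]=-\frac{[2j]}{j}z^jx^-(z),\\
(z-q^{\pm2}t)x^\pm(z)x^\pm(t)=(q^{\pm2}z-t)x^\pm(t)x^\pm(z),\\
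\eta\,[x^+(z),x^-(t)]=\delta(q^{-k}z/t)\psi_+(t)-\delta(q^kz/t)\psi_-(t).
\end{gather*}
Here $\delta(z)=\sum_{j\in\Z}z^j$ and $\psi_\pm(t)=q^{\pm h}\exp(\pm\eta\sum_{j>0}a_{\pm j}t^{\mp j})$.

A $U$-module $V=\bigoplus_{i\ge0}V_i$ is \emph{admissible} if each $V_i$ is finite dimensional, $h$ is diagonalizable on $V_i$ with integer eigenvalues, and $a_j,x_j^\pm$ map $V_i$ to $V_{i-j}$. Examples are the Weyl modules of any level and, for integers $0\le l\le k$, the irreducible integrable modules $V(\la_l)$ with $\la_l=(k-l)\Lambda_0+l\Lambda_1$.

An \emph{operator} from $V$ to $V'$ is a linear map $V\to\overline{V'}=\prod_jV'_j$, that is, an arbitrary array of blocks $V_i\to V'_j$. We allow its entries to lie in a commutative $\C$-algebra. An operator $X$ has \emph{weight} $\mu$ if $[h,X]=\mu X$.

Let $\FF$ be the field of meromorphic functions of $P\in\C$, and set
\[
\K=\FF[[p]],\quad \K_0=\{f\in\K\mid f(P+1)=f(P)\},\quad p^*=q^{-2k}p,\quad s=P+h.
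\]
We write $T=e^Q$ for the shift, $Tf(P)=f(P+1)T$. A star on a function means that $p$ is replaced by $p^*$. We use $\Theta(x)=(x;p)_\infty(p/x;p)_\infty$, which satisfies $\Theta(px)=-x^{-1}\Theta(x)$.

A series $\sum_{j\in\Z}X_jz^{-j}$ is \emph{regular} if $X_{-j}$ is divisible by $p^j$ for all $j>0$. Products of regular series converge $p$-adically and are regular.

\subsection{The $RLL$ Relation}

The elliptic currents are $\tx^+(z)=u^+(z)x^+(z)$ and $\tx^-(z)=x^-(z)u^-(z)$, where
\[
u^+(z)=\exp\Bigl(-\eta\sum_{j>0}\frac{p^{*j}a_{-j}(q^kz)^j}{1-p^{*j}}\Bigr),\qquad
u^-(z)=\exp\Bigl(\eta\sum_{j>0}\frac{p^ja_jz^{-j}}{1-p^j}\Bigr).
\]
With $y=q^{-2(s+1)}$ and $y'=q^{2(P+1)}$, the half currents are the regular series
\begin{align*}
K(z)&=q^{h/2}T\exp\Bigl(-\eta\sum_{j>0}\frac{p^ja_{-j}(qz)^j}{(1-p^{*j})(q^j+q^{-j})}\Bigr)
\exp\Bigl(\eta\sum_{j>0}\frac{a_j(qz)^{-j}}{(1-p^j)(q^j+q^{-j})}\Bigr),\\
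F(z)&=\sum_{j\in\Z}\frac1{1-yp^j}\,\tx^-_jz^{-j},\qquad
E(z)=\nu\sum_{j\in\Z}\frac1{1-y'p^{*j}}\,\tx^+_j(q^kz)^{-j}T^2 .
\end{align*}
The constant $\nu\in\C[[p]]^\times$ is given by
\[
\nu=-\frac{\eta\,\Theta(q^2)}{q\,(p;p)_\infty^2}\exp\Bigl(-\sum_{j>0}\tau_jq^{-2j}\Bigr),\qquad
\tau_j=\frac{q^j-q^{-j}}{j(q^j+q^{-j})}\Bigl(\frac{p^j}{1-p^j}-\frac{p^{*j}}{1-p^{*j}}\Bigr).
\]
The $L$ operator, with rows and columns labelled by $\vep=\pm1$, is
\begin{equation}\label{gauss}
L(z)=\begin{pmatrix}1&F(z)\\0&1\end{pmatrix}
\begin{pmatrix}K(q^{-2}z)&0\\0&K(z)^{-1}\end{pmatrix}
\begin{pmatrix}1&0\\E(z)&1\end{pmatrix}.
\end{equation}
Its entries satisfy $L_{\vep\vep'}f(s)=f(s+\vep)L_{\vep\vep'}$ and $L_{\vep\vep'}f(P)=f(P+\vep')L_{\vep\vep'}$. In the basis $++,+-,-+,--$, let
\[
\bar R(z,s)=\begin{pmatrix}1&&&\\&b&c&\\&\bar c&\bar b&\\&&&1\end{pmatrix},\qquad
\begin{aligned}
\bar b&=\frac{q\Theta(z)}{\Theta(q^2z)},& b&=\frac{\Theta(q^{2s+2})\Theta(q^{2s-2})}{\Theta(q^{2s})^2}\,\bar b,\\
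c&=\frac{\Theta(q^2)\Theta(q^{2s}z)}{\Theta(q^{2s})\Theta(q^2z)},&\bar c&=c|_{s\to-s}.
\end{aligned}
\]

\begin{prop}[{\cite[\S4]{JKOS2}, \cite[Proposition 1.9]{K08}}]
Put $z=z_1/z_2$ and $\rho(z)=\exp\sum_{j>0}\tau_j(z^j-z^{-j})$. Then
\begin{equation}\label{RLL}
\bar R(z,s)L^{(1)}(z_1)L^{(2)}(z_2)=\rho(z)L^{(2)}(z_2)L^{(1)}(z_1)\bar R^*(z,P).
\end{equation}
\end{prop}

Relations containing $\bar R$ are always read after multiplication by $1-q^2z$, which puts its entries in $\FF[z^{\pm1}][[p]]$.

In \cite{JKOS2,K08} one has $p=q^{2r}$, $r^*=r-k$ and $z=q^{2u}$. By the mode expansions in \cite[\S4.1]{JKOS2}, the operator used there is, for a suitable choice of its normalizing constants,\footnote{The constant $\kappa$ of those papers has to be read as including the factor $q^{-k/2rr^*}$, which comes from ordering the zero modes in $H^\pm=\kappa KK$. Apart from \eqref{RLL}, we use only that $\nu$ is a unit.}
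\begin{equation}\label{frac}
\widehat L^+_{\vep\vep'}(u)=\frac{g_\vep(u,s;r)}{g_{\vep'}(u+\frac k2,P;r^*)}\,L_{\vep\vep'}(z),\qquad
g_\vep(u,s;r)=q^{(2u-\vep)(2\vep s+1)/4r}.
\end{equation}
These factors cancel the fractional powers in the $R$ matrix of \cite{K08} and leave \eqref{RLL}.

\section{Adjoint Actions}

The $H$-Hopf algebroid structure of \cite{K08} has $\Delta(L)=L\widetilde\otimes L$ and $S(L)=L^{-1}$. Here we study the two adjoint actions that go with it, one for each type of vertex operator. The modules $V,V'$ are either both admissible of level $k$ or both finite dimensional of level $0$.

\begin{dfn}
The space $\cH(V,V')=\bigoplus_{\mu\in\Z}\cH[\mu]$ and the series $A,B,C,D$ acting on it are defined as follows.

Type I: $\cH[\mu]$ consists of the operators over $\K$ of weight $\mu$. A scalar $f\in\K$ acts by $X\mapsto f(s)X$. We put $\cL(z)X=L(z)XL(z)^{-1}$ and $(A,B,C,D)=(\cL_{++},\cL_{+-},\cL_{-+},\cL_{--})$.

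Type II: $\cH[\mu]$ consists of the products $X'T^{-\mu}$, with $X'$ an operator over $\K$ of weight $-\mu$. A scalar $f\in\K$ acts by $X\mapsto f(P)X$. We put $\cL(z)X=L(z)^{-1}XL(z)$ and $(A,B,C,D)=(\cL_{++},\cL_{-+},\cL_{+-},\cL_{--})$.
\end{dfn}

Elements of type I commute with $P$, and those of type II with $s$. In both cases $A,D$ preserve $\mu$, $B$ lowers it by $2$, and $C$ raises it by $2$. Each of the four shifts the argument of a scalar by $\pm1$, and for $B$ the shift is $+1$. Multiplying out \eqref{gauss} gives the next lemma.

\begin{lem}\label{gaussad}
Write $K=K(z)$ and $K'=K(q^{-2}z)$. In type I, $CX=K^{-1}[E,X]K'^{-1}$, and if this vanishes then
\[
AX=K'XK'^{-1},\quad DX=K^{-1}XK,\quad BX=F\,(DX)-(AX)\,F .
\]
In type II, $CX=K'^{-1}[X,F]K^{-1}$, and if this vanishes then
\[
AX=K'^{-1}XK',\quad DX=KXK^{-1},\quad BX=(DX)\,E-E\,(AX).
\]
\end{lem}

The central extension cancels in the adjoint action. What remains are relations of Felder's elliptic quantum group, which we use much as in the highest weight theory of \cite{FV}.

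\begin{lem}\label{bethe}
Write $A_i=A(z_i)$, and so on. For $X\in\cH[\mu]$,
\begin{equation}\label{ABCD}
\begin{aligned}
B_1B_2X&=B_2B_1X,\\
\bar b\,A_2B_1X&=B_1A_2X+\bullet\,B_2A_1X,\\
\bar b\,D_1B_2X&=B_2D_1X+\bullet\,B_1D_2X,\\
\bar b\,C_1B_2X&=\bullet\,B_2C_1X+\bullet\,A_1D_2X+\bullet\,A_2D_1X.
\end{aligned}
\end{equation}
Each $\bullet$ is, up to sign and a shift depending only on $\mu$, an entry of $\bar R(z_1/z_2,\cdot)$. The nome is $p$ in type I and $p^*$ in type II. In particular the coefficients do not depend on $V,V'$.
\end{lem}

\begin{proof}
Put $M=\cL^{(1)}(z_1)\cL^{(2)}(z_2)X$ and $M'=\cL^{(2)}(z_2)\cL^{(1)}(z_1)X$. In type I, $X$ commutes with $\bar R^*(z,P)$. Applying \eqref{RLL} on both sides of $X$ gives $\bar R(z,s)M=M'\bar R(z,s)$. The four relations are its entries $(++,--)$, $(++,-+)$, $(-+,--)$, $(-+,+-)$.

In type II, $X$ commutes with $\bar R(z,s)$, so $\bar R^*(z,P)M'=M\bar R^*(z,P)$. Take the entries $(--,++)$, $(-+,++)$, $(--,-+)$, $(+-,-+)$.
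\end{proof}

Up to a power of $T$, the matrix entries in \eqref{ABCD} lie in the integral domain $\FF[[z_1^{-1},z_2^{-1}]][z_1,z_2][[p]]$. Nonzero scalar series can therefore be cancelled.

\begin{lem}\label{vanish}
Let $V,V'$ be admissible and $\mu<0$. If $X\in\cH[\mu]$ and $C(z)X=0$, then $X=0$.
\end{lem}

\begin{proof}
Consider type I, and suppose $X\neq0$. Let $Y(P)$ be its lowest nonzero coefficient in $p$. The constant term of $[E(z),X]=0$ gives $x_0^+Y(P+2)=Y(P)x_0^+$.

Each $V_i$ and $V'_j$ is a finite dimensional module over the subalgebra $U_q(\mathfrak{sl}_2)$ generated by $x_0^\pm$. Let $v\in V_i$ be a lowest weight vector, of weight $-l$. Then $(x_0^+)^{l+1}$ kills $v$, and hence kills $Y(P+2l+2)v$. The latter has weight at most $-l-1$, where $(x_0^+)^{l+1}$ is injective. So $Y$ kills $v$, and then all $(x_0^+)^mv$. These vectors span $V_i$, a contradiction.

In type II, $Y$ has positive weight and commutes with $x_0^-$. The same argument applies with highest weight vectors.
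\end{proof}

\section{Representations}

We need two facts about representations: a description of the intertwiners of $U$ by currents, and the uniqueness of the $L$ operator on an irreducible module.

\subsection{Evaluation Modules and Intertwiners of $U_q(\slth)$}

Fix $n\ge0$ and $w\in\C^\times$, and put
\[
\zeta=qw,\qquad \xi=q^k\zeta,\qquad \mu_m=n-2m .
\]
The level $0$ module $W_w$ of spin $n/2$ has basis $v_0,\dots,v_n$, with $hv_m=\mu_mv_m$ and
\begin{align*}
x^+(z)v_m&=[n-m+1]\,\delta(q^{\mu_m+1}w/z)v_{m-1},\\
x^-(z)v_m&=[m+1]\,\delta(q^{\mu_m-1}w/z)v_{m+1},
\end{align*}
where $v_{-1}=v_{n+1}=0$ \cite[\S3.1]{K08}. The dual basis is $v_m^*$. On $W_w$ we have
\begin{equation}\label{Rn}
L_{\vep_1\vep_2}(z)=\sum_{m,m'}R(z,P)_{\vep_1m'}^{\vep_2m}\,v_{m'}v_m^*\,T^{\vep_2}.
\end{equation}
This defines an invertible matrix $R$ of regular series. It is the matrix $R^+_{1n}$ of \cite[Proposition 3.2]{K08}, up to \eqref{frac} and a rescaling of the $v_m$. Since $a_jv_n=-\frac{[nj]}j\zeta^jv_n$, the series $K(z)$ acts on $v_n$ by $\chi(z)^{-1}T$, where
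\begin{gather}
\chi(z)=q^{n/2}\exp\Bigl(\eta\sum_{j>0}\frac{[nj]\bigl((w/z)^j-(pz/w)^j\bigr)}{j(q^j+q^{-j})(1-p^j)}\Bigr),\notag\\
\chi(z)\chi(q^{-2}z)=q^n\frac{\Theta(q^{-n}\zeta/z)}{\Theta(q^n\zeta/z)}.\label{chi}
\end{gather}

The Chevalley generators of $U$ are $e_1=x_0^+$, $f_1=x_0^-$, $e_0=x_1^-q^{-h}$, $f_0=q^hx^+_{-1}$, $t_1=q^h$ and $t_0=q^{k-h}$. We use the coproduct $e_i\mapsto e_i\otimes1+t_i\otimes e_i$, $f_i\mapsto f_i\otimes t_i^{-1}+1\otimes f_i$. For admissible $V,V'$, consider $U$-intertwiners
\begin{equation}\label{trig}
\Phi^0=\sum_m\Phi^0_m\otimes v_m:V\to\overline{V'}\otimes W_{q^{-k}w},\qquad
\Psi^0:W_w\otimes V\to\overline{V'},
\end{equation}
and put $\Psi_m^0=\Psi^0(v_m\otimes\cdot\,)$. The relations below are familiar from free field constructions such as \cite{KQS}. We need them in both directions.

\begin{prop}\label{trigprim}
Over any commutative $\C$-algebra, $\Phi^0\mapsto X=\Phi^0_n$ is a bijection onto the operators of weight $n$ such that
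\begin{equation}\label{TI}
\begin{gathered}
{}[a_j,X]=\tfrac{[nj]}j\zeta^jX,\qquad [x^+(z),X]=0,\\
(1-q^n\zeta/z)x^-(z)X=q^n(1-q^{-n}\zeta/z)Xx^-(z).
\end{gathered}
\end{equation}
Likewise $\Psi^0\mapsto X=\Psi_n^0$ is a bijection onto the operators of weight $-n$ such that
\begin{equation}\label{TII}
\begin{gathered}
{}[a_j,X]=-\tfrac{[nj]}jq^{-k|j|}\xi^jX,\qquad [x^-(z),X]=0,\\
(1-q^{-n}\xi/z)x^+(z)X=q^{-n}(1-q^n\xi/z)Xx^+(z).
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Operators form a right module under $X\triangleleft x=\sum S(x_{(1)})Xx_{(2)}$. The map $\Phi^0$ intertwines exactly when $v_m^*\mapsto\Phi^0_m$ is a homomorphism of right modules. The generator $v^*=v_n^*$ satisfies
\[
v^*e_1=v^*f_0=0,\qquad v^*e_0=q^{-k-1}w\,v^*f_1,\qquad v^*f_1^{n+1}=0 .
\]
Together with its weight, these are defining relations. Indeed $[e_0,f_1]=0$ makes $v^*f_1^m$ proportional to $v^*e_0^m$, so these $n+1$ vectors span a submodule. For an operator $X$ of weight $n$, the last relation follows from $X\triangleleft e_1=0$, because each $\Hom(V_i,V'_j)$ is a finite dimensional $U_q(\mathfrak{sl}_2)$-module. The other relations read
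\begin{equation}\label{three}
[x_0^+,X]=[x^+_{-1},X]=0,\qquad q^nXx_1^--x_1^-X=\zeta(Xx_0^--q^nx_0^-X).
\end{equation}
These are among the relations \eqref{TI}.

Conversely, assume \eqref{three}. We have
\begin{gather*}
[x_0^+,x_0^-]=[h],\qquad [x^+_{-1},x^-_1]=[h-k],\\
[x_0^+,x_1^-]=q^ha_1,\qquad [x^+_{-1},x_0^-]=q^{k-h}a_{-1}.
\end{gather*}
Commuting $x_0^+$ and $x^+_{-1}$ with the last relation of \eqref{three} gives $[a_{\pm1},X]=[n]\zeta^{\pm1}X$. Repeated commutators with $a_{\pm1}$ then give all modes of the two current relations in \eqref{TI}.

Put $\Gamma_\pm=(z-q^n\zeta)\psi_\pm(z)X-(q^nz-\zeta)X\psi_\pm(z)$. Commuting $x_0^+$ with the relation for $x^-(z)$ gives $\Gamma_+=\Gamma_-$. As $X$ has weight $n$, $\Gamma_+$ contains only nonpositive powers of $z$, and $\Gamma_-$ only positive ones. So both vanish, and taking logarithms gives the relations for all $a_j$.

For $\Psi^0$ use the left action $\sum x_{(1)}XS(x_{(2)})$ and the relations $f_1v_n=e_0v_n=0$, $f_0v_n=qw^{-1}e_1v_n$. They become $[x_0^-,X]=[x_1^-,X]=0$ and the constant term of the last relation in \eqref{TII}. The same four commutators give $[a_{\pm1},X]=-[n]q^{-k}\xi^{\pm1}X$, and the rest is unchanged.
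\end{proof}

\subsection{Highest Weight Modules}

Let $V$ be irreducible and admissible, with highest weight vector $|\la\rangle\in V_0$ of weight $l$ and dual functional $\langle\la|$. The shift $T$ acts on $V_i\otimes\K$ through the coefficients.

In \cite[\S4]{JKOS2} it is stated as an expectation, without proof, that \eqref{gauss} agrees up to a change of basis with the $L$ operator of $\Bqla(\slth)$. Highest weight solutions of elliptic $RLL$ relations were studied in \cite{FIJKMY,ES}, and the current and $RLL$ presentations of the algebra were identified in \cite{K18}. We show that on $V$ the $RLL$ relation has essentially one solution.

\begin{dfn}
An $L$ operator on $V$ is a $2\times2$ matrix of regular series $\tL(z)=\sum_j\tL_jz^{-j}$ satisfying \eqref{RLL} and the following two conditions. First, $\tL_{\vep\vep',j}T^{-\vep'}$ is an operator over $\K$ of weight $\vep'-\vep$ mapping $V_i$ to $V_{i-j}$. Second, $\tL_{\pm\pm,0}|\la\rangle=\tilde\ell_\pm|\la\rangle$ with $\tilde\ell_\pm\in\K^\times$.
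\end{dfn}

\begin{thm}\label{rigid}
For every $L$ operator $\tL$ on $V$ there are $\gamma\in\K_0^\times$ and an invertible operator $G$ over $\K$, preserving degree and weight, such that
\[
\tL(z)=\diag(\gamma,1)\,G\,L(z)\,G^{-1}.
\]
\end{thm}

\begin{proof}
For $L$ itself, $\ell_-\in\C[[p]]$ and $\ell_\pm\equiv q^{\pm l/2}$ mod $p$. For $f\in\FF^\times$, the equations $g(P+1)=f(P)g(P)$ and $g(P+1)=g(P)+f(P)$ have nonzero solutions in $\FF$ \cite{Pr}. Hence, after conjugating $\tL$ by a unit of $\K$, we may assume $\tilde\ell_-=\ell_-$. Note that $L^\gamma=\diag(\gamma,1)L$ satisfies \eqref{RLL} for all $\gamma\in\K_0$.

\emph{Step 1: the exchange relation.}
Consider the matrix
\[
\cG_N=\langle\la|\tL^{(1)}(z_1)\cdots\tL^{(N)}(z_N)|\la\rangle
\]
on $(\C^2)^{\otimes N}$. It preserves weight. Modulo each power of $p$ it is a polynomial in the ratios $z_{i+1}/z_i$. Let $\Pi$ be the flip and $\sigma_j$ the weight of the $j$-th factor, and put $S_i(z,P)=(\Pi\bar R)^{(i,i+1)}(z,P+\sigma_1+\dots+\sigma_{i-1})$. Then \eqref{RLL} gives
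\begin{equation}\label{exch}
S_i\Bigl(\frac{z_i}{z_{i+1}},P+l\Bigr)\cG_N
=\rho\Bigl(\frac{z_i}{z_{i+1}}\Bigr)\,\cG_N|_{z_i\leftrightarrow z_{i+1}}\,S_i^*\Bigl(\frac{z_i}{z_{i+1}},P\Bigr).
\end{equation}
Let $Z$ be a polynomial in the $z_{i+1}/z_i$ that solves \eqref{exch} at $p=0$. We claim that $Z$ is constant. It has no pole at $z_1=\infty$. At $p=0$ the matrix $\bar R(z,s)$ is rational in $z$ and is finite at $z=0$, with determinant $q^2$ there. So \eqref{exch} shows, by induction on $i$, that $Z$ has no pole at $z_i=\infty$. A Laurent polynomial of total degree zero with this property is constant.

\emph{Step 2: matching the $\cG_N$.}
Let $\cG_N^\gamma$ be the same matrices for $L^\gamma$. Suppose $\cG_N\equiv\cG_N^\gamma$ mod $p^m$ for all $N$; for $m=0$ this is no condition. Then $Z_N=p^{-m}(\cG_N-\cG_N^\gamma)$ mod $p$ solves \eqref{exch} at $p=0$. It is therefore constant, and can be computed from the zero modes alone. For these we have
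\begin{equation}\label{zero}
\langle\la|\tL_{+-,0}=0,\qquad \langle\la|\tL_{\pm\pm,0}=\tilde\ell_\pm T^{\pm1}\langle\la|,
\end{equation}
and similarly for $L^\gamma$.

Put $f=p^{-m}(\tilde\ell_+-\gamma\ell_+)$ mod $p$. The entries $(+-,+-)$, $(-+,-+)$ and $(+-,-+)$ of $Z_2$ are $q^{-l/2}f(P)$, $q^{-l/2}f(P-1)$ and $0$. So the entry $(+-,-+)$ of \eqref{exch} says that $f(P)=f(P-1)$. Replacing $\gamma$ by $\gamma+p^mq^{-l/2}f\in\K_0$, we may assume $f=0$.

We now show $Z_N=0$ by induction on $N$. By \eqref{zero} and $Z_{N-1}=0$, only entries with indices $(\vep_1,\vep_1')=(-,+)$ in the first factor can be nonzero. Thus the image of $Z_N$ lies in $v_-\otimes(\C^2)^{\otimes(N-1)}$, where $v_\pm$ is the basis of $\C^2$. By \eqref{exch} the image is stable under every $S_i(z,P+l)$. The coefficient of $v_+\otimes v_-$ in $\Pi\bar R(v_-\otimes v_+)$ is $\bar b\ne0$. Taking $i=1,2,\dots$ in turn, we find that the image lies in $\FF v_-^{\otimes N}$. Since $Z_N$ preserves weight and kills $v_-^{\otimes N}$, it is zero.

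Letting $m\to\infty$ gives $\gamma\in\K_0$ with $\cG_N=\cG_N^\gamma$ for all $N$. It is a unit because $\gamma\ell_+=\tilde\ell_+$.

\emph{Step 3: constructing $G$.}
Consider the modes $L^\gamma_{\vep\vep',j}$ $(j\ge0)$ and $p^{-1}L^\gamma_{--,-1}$, reduced mod $p$. Let $M\subset V\otimes\FF$ be a subspace, graded by degree and weight, and stable under them. From $L_{--}=K^{-1}$ we see that $M$ is stable under $T^{-1}$, hence under $T$ by finite dimensionality, and then under $a_j$ $(j>0)$ and $a_{-1}$. From $F=L_{+-}K$ and $E=KL_{-+}$, it is stable under $x_j^\pm$ $(j\ge0)$. It is thus a $U$-submodule, so $M=0$ or $M=V\otimes\FF$.

It follows that, as $\omega$ runs over words in these modes, the vectors $\omega|\la\rangle$ span $V\otimes\FF$ mod $p$, and the maps $\langle\la|\omega$ have no common kernel mod $p$. Compose each $\langle\la|\omega$ with the power of $T$ that makes it linear. On each homogeneous subspace of $V$, choose as many words $\omega_b$ and $\omega'_a$ as its dimension so that $(\langle\la|\omega'_a\omega_b|\la\rangle)$ is invertible over $\K$.

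Let $\tilde\omega$ be the word $\omega$ written in the modes of $\tL$. By Step 2 these words give the same matrix. So $G:\omega_b|\la\rangle\mapsto\tilde\omega_b|\la\rangle$ takes a $\K$-basis to a $\K$-basis. Testing against the $\langle\la|\tilde\omega_a'$ shows that $G\omega|\la\rangle=\tilde\omega|\la\rangle$ for every word in all the modes. Hence $\tL G=GL^\gamma$.
\end{proof}

The theorem applies to the $L$ operator of $\Bqla(\slth)$, the image of the twisted universal $R$ matrix on $\C^2\otimes V$ \cite{JKOS1}. According to \cite[\S\S2, 4]{JKOS2}, it satisfies \eqref{RLL} after a $z$-independent diagonal change of gauge and right multiplication by $\diag(T,T^{-1})$. By the linear difference equation for the twistor \cite[\S2.2]{JKOS1}, the coefficients in $p$ of the twistor are rational in $q^{2P}$. A term raising the degree by $j$ comes from the twistor and carries $p^{*j}$, so the series is regular. Modulo $p$ and gauge factors, $\tilde\ell_\pm$ are power series in $q^{2P}$ whose nonzero constant terms come from the Cartan part of the universal $R$ matrix. So the expectation of \cite{JKOS2} holds on every irreducible admissible module, up to the normalization $\gamma$.

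\section{Vertex Operators}

The main theorem of \cite{K08}, Theorem 4.2 there, says that a vertex operator of $U_{q,p}(\slth)$ satisfies one of the two equations below. It does not treat existence, and uniqueness is only remarked on, under unspecified analyticity conditions. For higher level and spin, the equations were studied in Fock spaces in \cite[\S5]{JKOS2} and \cite{CD}, starting from the extreme component. Level one solutions in higher rank are given in \cite{KK,KO}. The twistor of \cite{JKOS1} produces solutions for the $L$ operator of $\Bqla(\slth)$. We determine all solutions for the $L$ operator \eqref{gauss}.

\begin{dfn}
Let $V,V'$ be admissible of level $k$. A vertex operator of spin $n/2$ is a family $\Phi_m\in\cH[-\mu_m]$ of type I, or $\Psi_m\in\cH[-\mu_m]$ of type II, $0\le m\le n$, such that
\begin{align}
\Phi_{m'}L_{\vep_1\vep_2}(z)&=\sum_{\vep,m}R(z,s)^{\vep m}_{\vep_1m'}\,L_{\vep\vep_2}(z)\Phi_m,\label{I}\\
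L_{\vep_1\vep_2}(z)\Psi_m&=\sum_{\vep,m'}\Psi_{m'}L_{\vep_1\vep}(z)\,R^*(z,P-\vep-\mu_{m'})^{\vep_2m}_{\vep m'}.\label{II}
\end{align}
\end{dfn}

Membership in $\cH[-\mu_m]$ is the intertwining property for the two moment maps. Equations \eqref{I} and \eqref{II} are (4.5) and (4.6) of \cite{K08}. The factors \eqref{frac} cancel in the first, and they cancel in the second on writing $\Psi^*_m=q^{-k\mu_m(2P+\mu_m)/4r^*}\Psi_m$. Set
\[
\Omega=\exp\Bigl(-\eta\sum_{j>0}\frac{p^j}{1-p^j}\frac{[nj]}{[2j]}a_j\zeta^{-j}\Bigr),\qquad
\Omega'=\exp\Bigl(\eta\sum_{j>0}\frac{p^j}{1-p^{*j}}\frac{[nj]}{[2j]}a_{-j}\zeta^j\Bigr).
\]

\begin{thm}\label{main}
Let $V,V'$ be admissible of any level $k\in\C$, and let $n\ge0$.

{\rm(i)} The vertex operators of types I and II are in $\K_0$-linear bijection with the $U$-intertwiners $\Phi^0$ and $\Psi^0$ of \eqref{trig} having entries in $\K_0$. The bijections are determined by
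\[
\Phi_n=\Phi_n^0\,\Omega,\qquad \Psi_n=\Omega'\,\Psi^0_n\,T^{-n}.
\]
The other components are given by \eqref{lower} below.

{\rm(ii)} Let $V=V(\la_l)$ and $V'=V(\la_{l'})$. For either type, the vertex operators form a free $\K_0$-module of rank one if
\begin{equation}\label{fusion}
l+l'+n\in2\Z,\qquad |l-l'|\le n\le\min(l+l',\,2k-l-l').
\end{equation}
Otherwise the only vertex operator is $0$.
\end{thm}

The proof compares a vertex operator with a trivial one. On the trivial module $\C$ we have $L=\diag(T,T^{-1})$. By \eqref{Rn}, the family $v_m^*$ solves \eqref{I} for the pair $(W_w,\C)$. Likewise $v_mT^{\mu_m}$ solves \eqref{II} for the pair $(\C,W_w)$, taken with nome $p^*$. Let $\cM$ be $\cH(W_w,\C)$ in type I and $\cH(\C,W_w)$ in type II. It is free over $\K$ on this family. Let $X^\circ\in\cM[n]$ be the member with $m=n$.

\begin{lem}\label{model}
Vertex operators are the same as $\K$-linear maps $\cM\to\cH(V,V')$ that preserve $\mu$ and commute with $A,B,C,D$.
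\end{lem}

\begin{proof}
Since $L$ and $R$ are invertible, \eqref{I} is equivalent to
\[
\cL_{\vep\vep'}(z)\Phi_m=\sum_{m'}\bigl(R(z,s)^{-1}\bigr)^{\vep'm'}_{\vep m}\Phi_{m'}.
\]
Similarly \eqref{II} is equivalent to a formula expressing $\cL_{\vep\vep'}(z)\Psi_{m'}$ through the $\Psi_m$, with coefficients independent of $V,V'$. The basis of $\cM$ obeys the same formulas.
\end{proof}

Call $X\in\cH[n]$ \emph{primary} if, in type I,
\begin{equation}\label{EI}
\begin{gathered}
K(z)XK(z)^{-1}=\chi(z)X,\qquad [\tx^+(z)T^2,X]=0,\\
\Theta(q^n\zeta/z)\,\tx^-(z)X=q^n\Theta(q^{-n}\zeta/z)\,X\tx^-(z),
\end{gathered}
\end{equation}
and, in type II,
\begin{equation}\label{EII}
\begin{gathered}
K(z)XK(z)^{-1}=\chi^*(z)^{-1}X,\qquad [\tx^-(z),X]=0,\\
\Theta^*(q^{-n}\zeta/z)\,\tx^+(q^kz)T^2X=q^{-n}\Theta^*(q^n\zeta/z)\,X\tx^+(q^kz)T^2.
\end{gathered}
\end{equation}
Relations of this kind for the extreme component go back to \cite[\S5]{JKOS2}. The element $X^\circ$ is primary (at level $0$): in the last relation the delta function of $W_w$ meets a zero of the theta function.

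In type I put $\alpha=\chi(q^{-2}z)$ and $\alpha'=\chi(z)^{-1}$. In type II use the same formulas with $\chi^*$. Put
\[
\beta(z,P)=\alpha'\,\frac{\Theta(q^{n-2P-2}\zeta/z)}{\Theta(q^n\zeta/z)}\ \ \text{(type I)},\qquad
\beta(z,P)=\alpha\,\frac{\Theta^*(q^{2P+2-n}\zeta/z)}{\Theta^*(q^{-n}\zeta/z)}\ \ \text{(type II)}.
\]
These are regular series whose constant terms are units of $\K$.

\begin{lem}\label{primary}
An element $X\in\cH[n]$ is primary if and only if
\[
CX=0,\quad AX=\alpha X,\quad DX=\alpha'X,\quad B(z)X=\beta(z,P)\cdot Y
\]
for some $Y\in\cH[n-2]$ independent of $z$. Here the dot is the action of $\K$.
\end{lem}

\begin{proof}
By Lemma \ref{gaussad}, the conditions on $A,C,D$ are equivalent to the first line of \eqref{EI} or \eqref{EII}. Assume them, and consider type I. By \eqref{chi}, $BX=\alpha'\,\Theta(q^n\zeta/z)^{-1}\Xi(z)$, where
\[
\Xi(z)=\Theta(q^n\zeta/z)F(z)X-q^n\Theta(q^{-n}\zeta/z)XF(z).
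\]
Coefficientwise, $F(z)-yF(z/p)=\tx^-(z)$. Also $Xy=q^{2n}yX$. The substitution $z\to z/p$ respects the products in $\Xi$, because the $p$-adic orders of the coefficients of $\Theta$ grow quadratically. Hence
\[
\Xi(z)+q^ny\frac\zeta z\,\Xi(z/p)=\Theta(q^n\zeta/z)\tx^-(z)X-q^n\Theta(q^{-n}\zeta/z)X\tx^-(z).
\]
The vanishing of the left side is a first order recursion for the coefficients of $\Xi$. Its solutions are exactly the series $\Theta(q^ny\zeta/z)Y$. This proves the lemma in type I.

In type II make the replacement $(n,p,y,F(z),\tx^-(z))\to(-n,p^*,y',E(z),\nu\tx^+(q^kz)T^2)$ in $\Xi$ and in the computation. Then $BX=-\alpha\,\Theta^*(q^{-n}\zeta/z)^{-1}\Xi(z)$, and the conclusion follows in the same way.
\end{proof}

The next lemma dresses an operator by an exponential of the $a_j$. This is the device by which \cite{JKOS2} obtains $\tx^\pm$ from $x^\pm$; see also \cite{FKO}.

\begin{lem}\label{dress}
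For admissible $V,V'$, the primary elements of type I are the $X^0\Omega$, and those of type II are the $\Omega'X^0T^{-n}$. Here $X^0$ runs over the operators with entries in $\K_0$ described by \eqref{TI} and \eqref{TII} respectively.
\end{lem}

\begin{proof}
Consider type I. For $j>0$ put
\[
\partial_j=\ad a_j-\frac{[nj]}j\zeta^j,\qquad
\partial_{-j}=\ad a_{-j}-\frac{1-p^{*j}}{1-p^j}\frac{[nj]}j\zeta^{-j}.
\]
The relation with $K(z)$ can be written as
\[
\exp\Bigl(\sum_{j>0}c_jz^{-j}\partial_j\Bigr)X(P+1)=\exp\Bigl(\sum_{j>0}c_{-j}z^j\partial_{-j}\Bigr)X(P),
\]
with nonzero $c_{\pm j}\in\C[[p]]$. Comparing powers of $z$, it is equivalent to $X(P+1)=X(P)$ and $\partial_jX=0$ for all $j\ne0$. Write $X=X^0\Omega$. Since $1-q^{-2kj}=\eta[kj]q^{-kj}$, these conditions say that $X^0$ has entries in $\K_0$ and satisfies the first relation of \eqref{TI}.

Assume this, and put $J(x)=(pq^{-n}x;p)_\infty/(pq^nx;p)_\infty$. Moving the exponentials outwards gives
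\begin{gather*}
[\tx^+(z),X]=u^+(z)[x^+(z),X^0]\,\Omega,\\
\tx^-(z)X=J(\zeta/z)\,x^-(z)X^0\Omega u^-(z),\qquad
X\tx^-(z)=J(z/\zeta)\,X^0x^-(z)\Omega u^-(z).
\end{gather*}
Moreover
\[
\frac{\Theta(q^n\zeta/z)J(\zeta/z)}{1-q^n\zeta/z}=\frac{\Theta(q^{-n}\zeta/z)J(z/\zeta)}{1-q^{-n}\zeta/z}
=(pq^{-n}\zeta/z;p)_\infty(pq^{-n}z/\zeta;p)_\infty ,
\]
which is a unit of $\C[z^{\pm1}][[p]]$. So the remaining relations of \eqref{EI} and \eqref{TI} are equivalent.

In type II the relation with $K(z)$ says in the same way that $X$ commutes with $T$ and that, for $j>0$,
\[
[a_j,X]=-\frac{1-p^j}{1-p^{*j}}\frac{[nj]}j\zeta^jX,\qquad [a_{-j},X]=-q^{-2kj}\frac{[nj]}j\zeta^{-j}X .
\]
For $X'=XT^n=\Omega'X^0$, this is the first relation of \eqref{TII}. We then have
\begin{gather*}
[\tx^-(z),X']=\Omega'[x^-(z),X^0]u^-(z),\\
\tx^+(z)X'=J^*(\xi/z)^{-1}u^+(z)\Omega'x^+(z)X^0,\\
X'\tx^+(z)=J^*(z/\xi)^{-1}u^+(z)\Omega'X^0x^+(z).
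\end{gather*}
The product identity above, with $(n,p,\zeta)$ replaced by $(-n,p^*,\xi)$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{model} and \ref{primary}, the $n$-th component of a vertex operator is primary. In view of Lemma \ref{dress} and Proposition \ref{trigprim}, part (i) follows once we show that each primary $X$ is the image of $X^\circ$ under exactly one map as in Lemma \ref{model}.

Put $X_0=X$. There are unique $X_m\in\cH[n-2m]$ with
\begin{equation}\label{rec}
B(z)X_m=\beta(z,P+m)\cdot X_{m+1}\qquad(m\ge0).
\end{equation}
For $m=0$ this is Lemma \ref{primary}. If it holds for $m-1$, the first relation of \eqref{ABCD} gives
\[
\beta(z_2,P+m)\cdot B(z_1)X_m=\beta(z_1,P+m)\cdot B(z_2)X_m .
\]
The constant term in $z_2$ yields \eqref{rec} for $m$.

Define $X_m^\circ\in\cM$ from $X^\circ$ in the same way. On $\cM$, $BY$ equals $-TYK(q^{-2}z)^{-1}F(z)$ in type I, and $-E(z)K(q^{-2}z)^{-1}YT$ in type II. Modulo $p$, its constant term acts by $x_0^-$, respectively $x_0^+$, up to a nonzero scalar and a shift. Thus $X_0^\circ,\dots,X_n^\circ$ is a $\K$-basis of $\cM$, and $X^\circ_{n+1}=0$. The only possible map is therefore
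\[
\phi(X_m^\circ)=X_m\qquad(0\le m\le n),
\]
which proves uniqueness.

By \eqref{rec}, $\phi$ commutes with $B$ on $X_m^\circ$ for $m<n$. By Lemma \ref{primary}, it commutes with $A,C,D$ on $X_0^\circ$. Suppose it commutes with $A,C,D$ on $X_m^\circ$, where $m<n$. Apply the last three relations of \eqref{ABCD} to $X_m^\circ$ and to $X_m$. The right sides involve $A,C,D$ only at index $m$, and $B$ only at indices $m$ and $m-1$. So they correspond under $\phi$, and hence so do the left sides. By \eqref{rec}, these are nonzero scalar series times $A$, $D$, $C$ applied at index $m+1$. Cancelling the scalars, $\phi$ commutes with $A,C,D$ on $X^\circ_{m+1}$.

It remains to treat $B$ on $X_n^\circ$, that is, to show $X_{n+1}=0$. For $m=n$, the right side of the last relation of \eqref{ABCD} involves $B$ only at index $n-1$, so the right sides again correspond under $\phi$. In $\cM$ the left side is zero. Hence $CX_{n+1}=0$. Since $X_{n+1}\in\cH[-n-2]$, Lemma \ref{vanish} gives $X_{n+1}=0$. This proves (i).

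Explicitly, let $B_0$ be the constant term of $B(z)$, and write $B_0^mX^\circ$ as $c_m\in\K^\times$ times the basis vector of $\cM$ of index $n-m$. Then
\begin{equation}\label{lower}
\Phi_{n-m}=c_m(s)^{-1}B_0^m\Phi_n,\qquad \Psi_{n-m}=c_m(P)^{-1}B_0^m\Psi_n,
\end{equation}
with $B_0$ and $c_m$ of the respective type.

For (ii) we use the classification of $U$-intertwiners in \cite{DJO}. It says that $\Phi^0\mapsto\langle\la_{l'}|\Phi^0|\la_l\rangle$ identifies the complex intertwiners with
\[
\{v\in W_{q^{-k}w}\mid hv=(l-l')v,\ e_1^{l'+1}v=e_0^{k-l'+1}v=0\}.
\]
This space is nonzero exactly when there is an integer $m$ with $0\le m\le n$, $n-2m=l-l'$, $m\le l'$ and $n-m\le k-l'$. That is condition \eqref{fusion}, and the space is then one dimensional. The intertwining relations are linear with complex coefficients, so their solutions over $\K_0$ are the $\K_0$-multiples of the complex ones.

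For type II, the substitution $(q,h,x^\pm(z),a_j)\to(q^{-1},-h,x^\mp(z),-q^{k|j|}a_j)$ preserves the relations of $U$ and the modules $V(\la_l)$. It turns \eqref{TI} into \eqref{TII}, with $\xi$ in place of $\zeta$. So the count is the same.
\end{proof}

The formal solutions also make sense for numerical $p$.

\begin{prop}
Fix $k,n,w$. There are $p_0,r_0>0$ with the following property. Take a vertex operator corresponding to a complex intertwiner. The entries of its components, and of each product in \eqref{I} or \eqref{II}, are Taylor series at $p=0$ of functions meromorphic in $(P,p)\in\C\times\{|p|<p_0\}$ and holomorphic in $z$ near $|z|=r_0$.
\end{prop}

\begin{proof}
Below, $C_0>1$ is a constant depending only on $q,k,n$. The $L$ operator of $W_w$ and its inverse converge for $C_0|w|<|z|<|w|/(C_0|p|)$. This takes care of $R$ and the $c_m$. By \eqref{lower}, it is then enough to treat an entry of a product of the $n$-th component with at most $N$ factors $E,F,K^{\pm1}$, where $N$ depends only on $n$.

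Write $F(z)$ as the constant term in $t$ of $\sum_j(1-yp^j)^{-1}(t/z)^j\,\tx^-(t)$. The kernel converges for $|p|<|t/z|<1$ and is meromorphic in $(P,p)$. Treat $E(z)$ likewise. Move all exponentials of $a_j$ to the right for $j>0$, and to the left for $j<0$, where they act by finite sums. This produces scalar factors $\exp\sum_jd_jx^j$, with $x$ a ratio of two variables and $|d_j|\le C_0^j$. Moreover $|d_j|\le(C_0|p|)^j$ unless $x$ has the form $t/z_i$ or $\zeta/z_i$.

What is left is an entry of a product of currents $x^\pm(t_a)$ and $X^0$. Attach the variable $\zeta$ to $X^0$. Up to a monomial, this entry is a power series in the ratios of consecutive variables. Multiply it by the linear factors that appear in the relations of $U$ and in \eqref{TI} or \eqref{TII}, and by $t_a-q^{\pm k}t_b$. After this any current can be moved to either end, so the result is a Laurent polynomial. Hence the entry converges when the ratios are smaller than $1/C_0$.

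Place the $t_a$ on circles with consecutive ratios $1/(2C_0)$, and all $z_i$ near the circle of radius $r_0=(2C_0)^{N+1}|\zeta|$. For $|p|$ below a bound independent of the entry, every factor converges absolutely and locally uniformly away from its poles. Constant terms are then integrals over these circles.
\end{proof}

Combining our two theorems identifies the vertex operators of any two $L$ operators.

\begin{cor}\label{same}
Let $V,V'$ be irreducible and admissible, with $L$ operators $\tL$ given by $(\gamma,G)$ and $(\gamma',G')$ as in Theorem \ref{rigid}. Suppose that \eqref{I} or \eqref{II}, with $\tL$ in place of $L$, has a nonzero solution $\widetilde\Phi$ or $\widetilde\Psi$. Then $\gamma=\gamma'$, and $\gamma^mG'^{-1}\widetilde\Phi_mG$, respectively $G'^{-1}\widetilde\Psi_mG$, is one of the vertex operators of Theorem \ref{main}.
\end{cor}

\begin{proof}
Put $t=\gamma/\gamma'$. Consider the map $\cM\to\cH(V,V')$ defined by $\gamma'^mG'^{-1}\widetilde\Phi_mG$ in type I, and by $G'^{-1}\widetilde\Psi_mG\,t^{(l-h)/2}$ in type II. As in Lemma \ref{model}, it commutes with $\cL_{\vep-}$, and with $\cL_{\vep+}$ up to a factor $t^{\pm1}$. The image $X$ of $X^\circ$ is nonzero, since $X^\circ$ generates $\cM$ under $B$. It satisfies $CX=0$, $DX=\alpha'X$ and $AX=t^{\pm1}\alpha X$. By Lemma \ref{gaussad}, the first two relations force $AX=\alpha X$. Hence $t=1$.
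\end{proof}

The twisted intertwiners of $\Bqla(\slth)$ satisfy these equations with the quasi-Hopf $L$ operator \cite[\S\S2, 5]{JKOS2}. In \cite{K08} the two constructions were shown to give equations of the same form. By Corollary \ref{same}, on integrable modules they give the same operators, up to gauge and normalization.

Finally, note that we have not required $\Phi_m$ to commute with $T$, although Definition 4.1 of \cite{K08}, applied literally to $x=e^Q$, would ask for this. That requirement has to be left out. For $n\ge1$ and a nonzero complex $X^0=\Phi^0_n$, \eqref{lower} gives
\[
[n]\Phi_{n-1}\equiv X^0x_0^--q^{-n}\,\frac{1-q^{2n}y}{1-y}\,x_0^-X^0\pmod p .
\]
This is periodic in $P$ only if $x_0^-X^0=0$. Commutators with $a_1$, $x_0^+$ and $x_{-1}^+$ would then give $[h]X^0=[h-k]X^0=0$, which is impossible when $q^{2k}\ne1$.

\end{document}
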